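\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\operatorname{pf}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\CE}{\mathcal E}
\newcommand{\CH}{\mathcal H}
\newcommand{\CS}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\KM}{\mathit{KM}}
\newcommand{\SWZ}{S_{\mathit{WZ}}}
\newcommand{\SCS}{S_{\mathit{CS}}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }

\title{Kane-Mele invariant as Wess-Zumino action\\ of the sewing matrix in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Wess-Zumino amplitude of a sewing matrix equals a mod 2 obstruction to Kramers pairing on closed oriented manifolds of any even dimension, with no assumption on the fixed points of time reversal. The same holds for the Chern-Simons amplitude in any odd dimension. On Brillouin tori of dimension $8p+2$, a refined amplitude gives the strong $\Z_2$ invariant. It is a product of higher Pfaffians over four subtori of codimension two, and for $p>0$ the Fu-Kane product over the invariant momenta does not compute it. The $2d$ identity is also extended to periodically forced crystals.
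\end{abstract}

\section{Introduction}

Kane and Mele \cite{KM} obtained the $\Z_2$-valued invariant of $2d$ time-reversal invariant (TRI) insulators by counting pairs of zeros of a Pfaffian. The invariant obstructs the choice of a global frame of valence states made of Kramers pairs. Fu and Kane \cite{FK} expressed it through the sewing matrix at the time-reversal invariant momenta (TRIM). Its strong $3d$ version \cite{FKM} is also given by the Chern-Simons (CS) action of the Berry connection \cite{QHZ,FM}. Gaw\c{e}dzki \cite{G} proved that the $2d$ invariant is the Wess-Zumino (WZ) action of the sewing matrix, by localizing a gerbe holonomy at the TRIM. Related results in dimensions 2 and 3 may be found in \cite{MT,BS,GT}. The most general form of these identities known to us is due to De Nittis and Gomi \cite{DG}. They treated oriented surfaces and a class of 3-manifolds, in both cases with a finite non-empty set of fixed points, and asked whether fixed sets of positive dimension can be allowed. Another question, raised in \cite{G}, is whether the sewing-matrix description extends to periodically forced crystals.

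Here we remove the restrictions on the dimension and on the fixed set, and we answer the question about forced crystals. In place of gerbes we use the description of Chern classes by degeneracy loci. This returns to the original count of \cite{KM}, and it does not require any fixed points. On Brillouin tori the action admits a finer normalization, which we show to detect the strong invariant in all dimensions $8p+2$. Integral formulae for strong $\Z_2$ invariants in general dimension are not new, see \cite{TK,Kel,Gue}, and the first equality of our Theorem 2 is close to them in spirit. The new points of that theorem are the Pfaffian formula and its optimality.

The results are stated in Sec.\,2. Sec.\,3 defines the actions, and Sec.\,4 proves the identities on general manifolds. Sec.\,5 makes them explicit in $2d$ and $3d$. Brillouin tori are treated in Sec.\,6 and forced crystals in Sec.\,7.

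\section{Statements of the main results}

Let $X$ be a closed oriented manifold of dimension $d=2j$ or $d=2j+1$, where $j\ge1$, with a smooth involution $\vartheta$. The fixed set $F$ of $\vartheta$ is arbitrary. We require only that
\begin{equation}\label{or}
\vartheta\ \text{ preserves the orientation if }d\equiv1,2\ \text{ and reverses it if }d\equiv0,3\pmod 4 .
\end{equation}
This is the condition under which time reversal changes the sign of the actions considered below.

A \emph{TRI bundle} is a Hermitian vector bundle $\CE$ over $X$ with an antiunitary lift $\theta$ of $\vartheta$ such that $\theta^2=-I$, that is, a Quaternionic bundle in the sense of \cite{Dup}. On sections, $(\theta s)(x)=\theta(s(\vartheta x))$. Let $n$ be the rank of $\CE$. If $\CE$ has a global orthonormal frame $(e_a)$, then the sewing matrix $w_{ab}(x)=\langle e_a(\vartheta x)|\theta e_b(x)\rangle$ is unitary and satisfies
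\begin{equation}\label{sew}
w\circ\vartheta=-w^T .
\end{equation}
In that frame, $\theta(x,v)=(\vartheta x,w(x)\bar v)$. Conversely, every smooth $w:X\to U(n)$ obeying \eqref{sew} defines in this way a TRI bundle $\CE_w$. Sewing matrices will always be of even size, which is automatic if $F\neq\emptyset$. We write $J$ for the block-diagonal matrix, of any even size, with blocks $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and we call $\CE_J$ the trivial TRI bundle. Since a trivial summand may be added to $\CE$, it is no restriction to assume that $n>j$.

Put $m=\lceil (n-j)/2\rceil$. A \emph{Kramers system} is a family of sections $s_1,\dots,s_{2m}$ of $\CE$ such that $s_{2i}=\theta s_{2i-1}$. Call it \emph{generic} if it is linearly independent over $F$ and, viewed as a section of $\operatorname{Hom}(\C^{2m},\CE)$, transverse to the strata of constant rank. Generic systems exist, see Appendix. The locus $C$ where a generic system is linearly dependent is empty if $n-j$ is even. If $n-j$ is odd, $C$ is a closed submanifold of codimension $2j$ on which $\vartheta$ acts freely, and the system has rank $2m-1$ along it. We define $\KM(\CE)\in\Z_2$ by
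\begin{equation}\label{KM}
\KM(\CE)=\begin{cases}\text{the number of pairs }\{x,\vartheta x\}\text{ in }C\pmod 2&\text{if }d=2j,\\
\text{the number of circles in }C\pmod 2&\text{if }d=2j+1.\end{cases}
\end{equation}
This does not depend on the generic system, by the Appendix for $d=2j$ and by Proposition 1 below for $d=2j+1$. For $j=1$ and even $n$ we have $2m=n$, so that \eqref{KM} concerns full frames of Kramers pairs, as in \cite{KM}.

Consider the closed bi-invariant forms on $U(n)$
\begin{equation}\label{H}
H_{2j+1}=\frac{\ii^{\,j-1}\,(j!)^2}{(2\pi)^j\,(2j+1)!}\,\tr(g^{-1}dg)^{2j+1}.
\end{equation}
Thus $H_1=d\arg\det g$ and $H_3=\frac1{12\pi}\tr(g^{-1}dg)^3$. The form $H_{2j+1}/2\pi$ represents a primitive generator of $H^*(U(n),\Z)$. For $d=2j$ and $g:X\to U(n)$, the WZ action $\SWZ(g)\in\R/2\pi\Z$ is given by Witten's formula \cite{W}
\begin{equation}\label{Wit}
\SWZ(g)=\int_BW^*H_{2j+1}
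\end{equation}
whenever $g$ has an extension $W$ to a manifold $B$ with $\partial B=X$. A definition valid for all $g$ is given in Sec.\,3.

\head{Theorem 1.} \emph{Let $d=2j$. For every sewing matrix $w$ on $X$,}
\begin{equation}\label{thm1}
\exp[\ii\SWZ(w)]=(-1)^{\KM(\CE_w)} .
\end{equation}
\emph{If $X$ is connected, this amplitude equals $1$ if and only if $\CE_w$ has $2m$ everywhere orthonormal sections that form Kramers pairs.}

\head{Remark.} The theorem of \cite{G} is the case $X=\T^2$, $\vartheta k=-k$. For even $j$, \eqref{thm1} says that the amplitude is $1$. For every odd $j$, the Appendix gives an example in which $F=\emptyset$ and the amplitude is $-1$. The right hand side of \eqref{thm1} therefore cannot be replaced, in general, by a product over the fixed set.

\medskip
We shall deduce \eqref{thm1} from its odd-dimensional counterpart. There, $\SCS$ denotes the CS action associated with the Chern class $c_{j+1}$, see Sec.\,3, and the bundle need not be trivializable.

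\head{Proposition 1.} \emph{Let $d=2j+1$. For every TRI bundle $\CE$, of any rank, and every $\theta$-invariant unitary connection $\nabla$ on it, for example the Berry connection,}
\begin{equation}\label{prop1}
\exp[\ii\SCS(\nabla)]=(-1)^{\KM(\CE)} .
\end{equation}

We now pass to the Brillouin torus $\T^d=\R^d/2\pi\Z^d$ with $\vartheta k=-k$. The periods of $H_{2l+1}$ on tori lie in $2\pi\,l!\,\Z$, so the amplitude \eqref{thm1} loses information there when $d>2$. To recover it, let $\rho_I$ be the map that sets the coordinates $k_i$, $i\in I$, equal to $\pi$. For a field $v:\T^{2l}\to U(n)$ with $n$ even, put
\begin{equation}\label{sharp}
v^\sharp=\bigoplus_{I\subset\{1,\dots,2l\}}(v\circ\rho_I)^{(-1)^{|I|}} .
\end{equation}
For $J$ of large enough size, there is a homotopy $V$ from a constant $J$ to $v^\sharp\oplus J$. If $v$ is a sewing matrix and $2l\equiv0\pmod 8$, there is such a homotopy $V'$ consisting of sewing matrices. We set
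\begin{equation}\label{DetPf}
\Det v=\exp\Big[\frac{\ii}{l!}\int_{[0,1]\times\T^{2l}}V^*H_{2l+1}\Big],\qquad
\Pf v=\exp\Big[\frac{\ii}{2\,l!}\int_{[0,1]\times\T^{2l}}V'^*H_{2l+1}\Big].
\end{equation}
These numbers are well defined, see Sec.\,6, and $(\Pf v)^2=\Det v$. For $l=0$ they are $\det v$ and $\pf v/\pf J$. For contractible $v$, $\Det v$ is Witten's amplitude of the form $H_{2l+1}/l!$. Square roots of WZ amplitudes obtained from symmetric extensions were used for $2d$ fields in \cite{CDFGT}, see also \cite{Shi}.

Let $\nu(\CE)\in\Z_2$ be the strong invariant of the periodic table \cite{Kit}. Its definition is recalled in Sec.\,6. Write $k=(k_1,k_2,k')$ with $k'\in\T^{d-2}$.

\head{Theorem 2.} \emph{Let $d\equiv2\pmod8$. For every sewing matrix $w$ on $\T^d$,}
\begin{equation}\label{thm2}
(-1)^{\nu(\CE_w)}\,=\,\Det w\,=\prod_{a\in\{0,\pi\}^2}\frac{\sqrt{\Det w(a,\cdot)}}{\Pf w(a,\cdot)}\,,
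\end{equation}
\emph{where one uses a continuous square root of $(k_1,k_2)\mapsto\Det w(k_1,k_2,\cdot)$ on $\T^2$. Moreover, for every invariant subcomplex $A\subset\T^d$ of dimension at most $d-2$, there is a sewing matrix with $w|_A=J$ and $\Det w=-1$.}

\medskip
For $d=2$, \eqref{thm2} is again the result of \cite{G}. The product in \eqref{thm2}, including the continuation of the square root, uses $w$ only on the hypersurfaces $k_1=0,\pi$. The last assertion shows that no invariant subcomplex of smaller dimension suffices. In particular, for $d>2$ the Fu-Kane product over the TRIM, which depends only on the restriction of $w$ to a graph, does not compute $\nu$. Valence bundles without a global frame are covered by the Remark at the end of Sec.\,6.

\section{Wess-Zumino amplitude as a Chern-Simons amplitude}

We recall the construction of Cheeger and Simons \cite{ChS} in the form that we need. Let $c(\nabla)$ be the Chern form of degree $2j+2$ of a unitary connection $\nabla$ on a bundle of rank $n$. If the base is a closed oriented $(2j+1)$-manifold $Y$, put
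\begin{equation}
T(\nabla_0,\nabla_1)=\int_{[0,1]\times Y}c\big((1-\tau)\nabla_0+\tau\nabla_1\big).
\end{equation}
By Stokes' theorem, $T(\nabla_0,\nabla_2)=T(\nabla_0,\nabla_1)+T(\nabla_1,\nabla_2)$.

A \emph{partial frame} $s$ is a family of $n-j$ everywhere independent sections. One exists over $Y$, because $U(n)/U(j)$ is $2j$-connected. A unitary connection is \emph{adapted} to $s$ if the orthonormal sections $s(s^*s)^{-1/2}$ are parallel. Such connections form a non-empty convex set, and their form $c$ vanishes identically. The set is unchanged when $s$ is multiplied by a constant unitary matrix. We use the following classical relative form of Chern's theorem.

\head{Lemma 1.} \emph{Let $B$ be a compact oriented $(2j+2)$-manifold. Let $s$ be a family of $n-j$ sections over $B$, independent over $\partial B$ and transverse to the rank strata. If the restriction of $\nabla$ to $\partial B$ is adapted to $s$, then $\int_Bc(\nabla)$ is the number of points where $s$ is dependent, counted with signs.}

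\head{Proof.} By the convexity just mentioned, the class of $c(\nabla)$ in $H^{2j+2}(B,\partial B;\R)$ depends only on the bundle and on the partial frame over $\partial B$. So does the obstruction class, which is dual to the points of dependence. Both are natural, so they come from lifts of $c_{j+1}$ to $H^{2j+2}(BU(n),BU(j);\R)$. Such a lift is unique since $H^{2j+1}(BU(j);\R)=0$. \hfill$\square$

\medskip
Choose a connection $\nabla^s$ adapted to a partial frame $s$ over $Y$ and define
\begin{equation}\label{CS}
\SCS(\nabla)=2\pi\,T(\nabla^s,\nabla)\pmod{2\pi}.
\end{equation}
By Lemma 1, this is independent of the choices, and it equals $2\pi\int_Bc(\nabla)$ modulo $2\pi$ whenever the bundle and the connection extend to a manifold $B$ with $\partial B=Y$. For $j=1$ and $\nabla=d+A$ on a trivial bundle,
\begin{equation}
\SCS(\nabla)=\frac1{4\pi}\int_Y\tr\Big(AdA+\frac23A^3\Big)-\frac1{4\pi}\int_Y\tr A\;d\tr A .
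\end{equation}
If $\nabla$ is $\theta$-invariant, then $\vartheta^*\tr A+\tr A$ is closed. Since $\vartheta$ reverses the orientation, the last integral vanishes and we recover the usual CS action.

The WZ action is obtained from \eqref{CS} by transgression, as in \cite{DW}. Let $\dim X=2j$ and $g:X\to U(n)$. Form the bundle $E_g$ over $S^1\times X$ from $[0,1]\times X\times\C^n$ by the identification $(1,x,v)\sim(0,x,g(x)v)$. Equip it with the connection
\begin{equation}
\nabla_g=d+f(t)\,\omega,\qquad\omega=g^{-1}dg,
\end{equation}
where $f$ vanishes near $0$ and $f(1-t)=1-f(t)$. We define
\begin{equation}\label{WZ}
\SWZ(g)=\SCS(\nabla_g).
\end{equation}
The curvature of $\nabla_g$ is $R=df\,\omega+(f^2-f)\omega^2$, so $\tr R^k=k(f^2-f)^{k-1}df\,\tr\omega^{2k-1}$. Products of such forms vanish, and Newton's formula gives $c(\nabla_g)=\frac{(-1)^j}{j+1}\tr\big(\frac{\ii}{2\pi}R\big)^{j+1}$. Integrating over $t$, we find
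\begin{equation}
2\pi\int_{S^1}c(\nabla_g)=-g^*H_{2j+1}.
\end{equation}
This identity holds for fields on any manifold. Since $\partial(S^1\times B)=-S^1\times\partial B$, definition \eqref{WZ} agrees with \eqref{Wit} whenever the latter applies.

Two properties will be needed. For a constant $h\in U(n)$,
\begin{equation}\label{inv}
\SWZ(hg)=\SWZ(g),\qquad \SWZ(\bar g)=(-1)^{j+1}\SWZ(g).
\end{equation}
For the first one, apply \eqref{Wit} to the homotopy $\ee^{\tau\xi}g$. The integrand is proportional to $d\tau\,\tr(\xi(dg\,g^{-1})^{2j})$, and $(dg\,g^{-1})^{2j}=d\big((dg\,g^{-1})^{2j-1}\big)$ is exact. The second one holds because complex conjugation multiplies the form $c$ by $(-1)^{j+1}$.

\section{Proofs of Proposition 1 and Theorem 1}

\head{Proof of Proposition 1.} Denote by $\theta\nabla_0$ the image of a connection $\nabla_0$ under $\theta$. As $\theta$ is antilinear, $c(\theta\nabla_0)=(-1)^{j+1}\vartheta^*c(\nabla_0)$. By \eqref{or}, $\vartheta$ multiplies the orientation by $(-1)^j$. Hence
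\begin{equation}
T(\theta\nabla_0,\theta\nabla_1)=-T(\nabla_0,\nabla_1).
\end{equation}
Since $\theta\nabla=\nabla$, for any partial frame $s$ we obtain
\[
T(\nabla^s,\theta\nabla^s)=T(\nabla^s,\nabla)+T(\theta\nabla,\theta\nabla^s)=2\,T(\nabla^s,\nabla).
\]
The connection $\theta\nabla^s$ is adapted to $\theta s$. Therefore
\begin{equation}\label{half}
\exp[\ii\SCS(\nabla)]=(-1)^N,\qquad N=T(\nabla^s,\theta\nabla^s),
\end{equation}
and, by Lemma 1, $N$ counts the points of dependence of a generic homotopy from $s$ to $\theta s$. We compute $N$ with a partial frame taken from a generic Kramers system.

If $n-j$ is even, the system is itself a partial frame $s$, and $\theta s=sJ$. Both connections in \eqref{half} are then adapted to $s$, so $N=0$, as required.

Let $n-j=2m-1$. The kernels of the system along the curve $C$ define a smooth map $C\to\C P^{2m-1}$, whose image misses almost every hyperplane. The group $Sp(m)$ of constant unitary changes of Kramers systems acts transitively on hyperplanes. We may thus assume that $s=(s_1,\dots,s_{2m-1})$ is a partial frame.

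The orthogonal complement $\CE'$ of $s_1,\dots,s_{2m-2}$ is a TRI bundle of rank $j+1$. Let $a$ and $b=\theta a$ be the projections of $s_{2m-1}$ and $s_{2m}$ to $\CE'$. They vanish nowhere. Write
\begin{equation}
b=\mu\,a+b^\perp,\qquad b^\perp\perp a .
\end{equation}
Genericity means that $b^\perp$ vanishes transversally, with zero set $C$. On $C$ we have $b=\mu a$ and $\mu\neq0$. Applying $\theta$ and using $\theta b=-a$, we get $\mu(\vartheta x)\overline{\mu(x)}=-1$, so that
\begin{equation}\label{mu}
\arg\mu(\vartheta x)=\arg\mu(x)+\pi\qquad\text{for }x\in C .
\end{equation}

Take a regular value $\alpha$ of $\arg\mu:C\to\R/2\pi\Z$ and consider the homotopy
\begin{equation}
s^\tau=\big(s_1,\dots,s_{2m-2},\,(1-\tau)s_{2m-1}-\tau\ee^{-\ii\alpha}s_{2m}\big),\qquad0\le\tau\le1 .
\end{equation}
It starts at $s$, and $s^1$ differs from $\theta s$ by a constant unitary matrix. The family $s^\tau$ is dependent at $x$ exactly when
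\[
b^\perp(x)=0\qquad\text{and}\qquad \tau\ee^{-\ii\alpha}\mu(x)=1-\tau .
\]
The solutions $(\tau,x)$ correspond bijectively to the points of $C$ where $\arg\mu=\alpha$. They are transverse, because $b^\perp$ vanishes transversally and $\alpha$ is a regular value. Hence $N$ is congruent modulo $2$ to the sum of the winding numbers of $\mu$ along the circles of $C$.

By \eqref{mu}, two circles exchanged by $\vartheta$ have the same winding number up to sign, so together they contribute an even number. On an invariant circle, $\vartheta$ acts freely, hence as a half-turn. By \eqref{mu}, $\arg\mu$ changes by the same odd multiple of $\pi$ along each half, so the winding number is odd. Thus $N$ has the parity of the number of invariant circles, which is the parity of the number of all circles of $C$. \hfill$\square$

\head{Proof of Theorem 1.} Let $g=J^{-1}\bar w$. Relation \eqref{sew} gives
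\begin{equation}\label{gw}
g(\vartheta x)\,w(x)=J,\qquad J\,\overline{g(x)}=w(x).
\end{equation}
Consider the involution $\widetilde\vartheta(t,x)=(1-t,\vartheta x)$ of $S^1\times X$, which satisfies \eqref{or}, and its lift
\begin{equation}
\widetilde\theta(t,x,v)=(1-t,\vartheta x,w(x)\bar v).
\end{equation}
By \eqref{gw}, $g(\vartheta x)w(x)\overline{g(x)}=w(x)$, which says that $\widetilde\theta$ respects the identification defining $E_g$. So $E_g$ is a TRI bundle. Its restrictions to the invariant slices $t=\frac12$ and $t=0$ are $\CE_w$ and $\CE_J$, respectively.

The map $\theta$ sends a constant section $v$ of $\CE_w$ to $x\mapsto w(\vartheta x)\bar v=g(x)^{-1}J\bar v$, which is parallel for $d+g^{-1}dg$. Hence $\theta$ exchanges the connections $d$ and $d+g^{-1}dg$. Since $f(1-t)=1-f(t)$, the connection $\nabla_g$ is $\widetilde\theta$-invariant. Proposition 1 and \eqref{inv} now give
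\begin{equation}
\exp[\ii\SWZ(w)]=(-1)^{\KM(E_g)} .
\end{equation}

It remains to show that $\KM(E_g)=\KM(\CE_w)$. Near $t=\frac12$, take a $t$-independent generic Kramers system of $\CE_w$, with dependence locus $C$. Near $t=0$, take a constant independent system of $\CE_J$. Extend these generically over $0<t<\frac12$, and then by symmetry to the other half. The resulting curve $\widetilde C$ meets the union of the two slices transversally, in the points of $C$.

The slices cut $S^1\times X$ into two halves exchanged by $\widetilde\vartheta$. Every circle of $\widetilde C$ crosses them an even number of times, so a pair of exchanged circles contributes a multiple of $4$ to the number of points of $C$. On an invariant circle, an arc that joins a point off the slices to its image crosses them an odd number of times. Such a circle contributes $2$ modulo $4$. This proves \eqref{thm1}. The last assertion of Theorem 1 is a matter of obstruction theory and is proved in the Appendix. \hfill$\square$

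\section{Pfaffian formulae in $2d$ and $3d$}

For $j=1$ and even $n$, the locus $C$ is the zero set of a section of $\det\CE$, and \eqref{KM} is a geometric form of the class studied in \cite{DG2} under the name of FKMM invariant. We now evaluate it in terms of $w$.

Let $X$ be a surface with finite, possibly empty, $F$. Choose a real function that is odd under $\vartheta$ and has $0$ as a regular value, and let $X_+$ be the set where it is non-negative. As $\vartheta$ reverses the orientation of $\partial X_+$, we may write $\partial X_+=\ell-\vartheta\ell$. Here $\ell$ is a union of oriented circles and arcs, and the ends of the arcs are the points of $F$. Put $\sigma(p)=1$ if an arc starts at $p$ and $\sigma(p)=-1$ if it terminates there.

\head{Proposition 2.} (a) \emph{For every sewing matrix on such a surface,}
\begin{equation}\label{2d}
\exp[\ii\SWZ(w)]=\exp\Big[\frac12\int_\ell d\ln\det w\Big]\prod_{p\in F}\big(\pf w(p)\big)^{\sigma(p)} .
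\end{equation}
(b) \emph{Let $d=3$, and suppose that $\det w$ has a continuous $\vartheta$-invariant square root. Then for every invariant unitary connection on $\CE_w$,}
\begin{equation}\label{3d}
\exp[\ii\SCS(\nabla)]=\prod_{F_i}\bigg(\frac{\sqrt{\det w}}{\pf w}\bigg|_{F_i}\bigg)^{\chi(F_i)},
\end{equation}
\emph{where $F_i$ are the components of $F$, which are points or surfaces, and $\chi$ is the Euler characteristic.}

\medskip
In (a), the determinant is allowed to wind. For finite $F$, (b) is the formula of \cite{G,DG}. Together with Proposition 1, which needs no hypothesis on the determinant, it answers for the CS invariant the question of \cite{DG} about fixed sets of positive dimension. A fixed surface counts as one point if its Euler characteristic is odd, and not at all otherwise.

\head{Proof.} A generic Kramers system of $\CE_w$ is an $n\times n$ matrix function $\phi$ with $\phi(\vartheta x)J=w(x)\overline{\phi(x)}$. The function $\psi=\det\phi$ vanishes transversally on $C$ and satisfies
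\begin{equation}\label{psi}
\psi\circ\vartheta=\det w\cdot\bar\psi .
\end{equation}
On $F$, the unitary part $u=\phi(\phi^*\phi)^{-1/2}$ obeys $uJ=w\bar u$, that is, $w=uJu^T$. Hence
\begin{equation}\label{psiF}
\psi/|\psi|=\det u=\pf w/\pf J\qquad\text{on }F .
\end{equation}

(a) We may assume that $C$ avoids $\partial X_+$. Then $\KM$ is the parity of the number of zeros of $\psi$ in $X_+$, hence of the winding number of $\psi$ along $\partial X_+$. By \eqref{psi}, that winding number is
\[
\frac1{2\pi}\int_\ell\big(2\,d\arg\psi-d\arg\det w\big).
\]
Multiply it by $-\pi\ii$, exponentiate, and use \eqref{psiF}. The factors $\pf J$ cancel, and Theorem 1 gives \eqref{2d}.

(b) By \eqref{psi}, the function $h=\psi/\sqrt{\det w}$ satisfies $h\circ\vartheta=\bar h$. On $F_i$ it is real and, by \eqref{psiF}, its sign is $\epsilon_i=\pf w/(\pf J\sqrt{\det w})$. Remove from $X$ a small invariant tubular neighborhood of $F$, and let $Q$ be the quotient of the rest by $\vartheta$. Let $\lambda$ be the real line bundle over $Q$ defined by the double cover, and put $\eta=w_1(\lambda)$.

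The function $h$ is a section of $\R\oplus\lambda$ with zero set $C/\vartheta$. A circle of $C/\vartheta$ comes from an invariant circle of $C$ exactly when $\eta$ is non-zero on it. So $\KM=\langle\eta,[C/\vartheta]\rangle$.

On the boundary component $P_i$ of $Q$ that surrounds $F_i$, the real part of $h$ has the sign $\epsilon_i$. Any other generic section with this property has a cobordant zero set. Choose one whose real part is positive except in collars of the $P_i$ with $\epsilon_i=-1$, where it changes sign once. Its zero set consists of curves dual to $\eta$ in parallel copies of those $P_i$. Thus
\[
\KM=\sum_{\epsilon_i=-1}\langle\eta^2,[P_i]\rangle .
\]
If $F_i$ is a point, then $P_i=\R P^2$ and $\langle\eta^2,[P_i]\rangle=1$. If $F_i$ is a surface, then $P_i=F_i$ and $\lambda$ is its normal bundle. Since $X$ is orientable, $\eta=w_1(F_i)$, so $\langle\eta^2,[P_i]\rangle\equiv\chi(F_i)$. Finally, $\chi(F)\equiv\chi(X)=0\pmod2$, so the factors $\pf J$ cancel, and Proposition 1 gives \eqref{3d}. \hfill$\square$

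\section{Strong invariant on the Brillouin torus}

For a field $v$ on an oriented sphere or torus of dimension $2l+1$, put
\[
\deg v=\frac1{2\pi\,l!}\int v^*H_{2l+1}.
\]
Let $\CS(X)$ be the group of sewing matrices on $X$ under direct sum, modulo homotopy and addition of $J$. The inverse of the class of $w$ is the class of $w^{-1}$. Let $S^{p,q}$ be the one-point compactification of $\R^p\times\R^q$ with the involution $(k,y)\mapsto(-k,y)$. On spheres, fields and homotopies are taken equal to $J$ at infinity. We use the following standard facts. In them, $KO_i=\Z,\Z_2,\Z_2,0,\Z,0,0,0$ for $i\equiv0,\dots,7\pmod8$.
\begin{itemize}
\item[(K1)] For the stable unitary group, $\pi_{2l}(U)=0$, and $\deg:\pi_{2l+1}(U)\to\Z$ is an isomorphism \cite{BoS}.
\item[(K2)] One has $\CS(X)=KR^{-3}(X)$ \cite{BL}, and hence $\CS(S^{p,q})=KO_{3-p+q}$ \cite{At}. Forgetting the symmetry is the complexification map. In particular, $\deg$ is bijective if $3-p+q\equiv0$ and has image $2\Z$ if $3-p+q\equiv4\pmod8$. The reduced K-group of TRI bundles over $S^{p,0}$ is $KO_{4-p}$ \cite{Dup,At}.
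\item[(K3)] On a torus whose coordinates are each reversed or fixed by the involution, the maps $\rho_I$ are equivariant retractions. They split each of these groups, and also the complex K-groups. Every class is the sum of its \emph{top component} and of classes that are independent of some coordinate. The top component is the pullback of a unique class on the sphere obtained by collapsing the faces $k_i=\pi$. For a field $v$, it is represented by the inclusion-exclusion sum \eqref{sharp}.
\end{itemize}
The strong invariant $\nu(\CE)$ is, by definition, the top component of the class of $\CE$. It lies in $\Z_2$ for $d\equiv2,3\pmod 8$. We shall also use that transposition multiplies $H_{2l+1}$ by $(-1)^l$, so that a sewing matrix satisfies
\begin{equation}\label{symH}
\vartheta^*w^*H_{2l+1}=(-1)^l\,w^*H_{2l+1}.
\end{equation}

\head{Lemma 2.} \emph{The numbers \eqref{DetPf} are well defined and multiplicative under direct sums. They equal $1$ if $v$ is independent of some coordinate. Along a homotopy $v_\tau$, $\Det$ is multiplied by $\exp[\frac\ii{l!}\int v^*H_{2l+1}]$, the integral being taken over $[0,1]\times\T^{2l}$. Along a homotopy of sewing matrices, $\Pf$ is multiplied by $\exp[\frac\ii{2\,l!}\int v^*H_{2l+1}]$.}

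\head{Proof.} The homotopies $V$ and $V'$ exist by (K3), since $\pi_{2l}(U)=0$ and $KO_3=0$. Two choices combine into a field on $S^1\times\T^{2l}$, whose degree depends only on its top component. The degree is an integer by (K1). In the case of $V'$, the top component lies in $\CS(S^{2l,1})=KO_4$, so the degree is even. This proves independence of the choices.

Multiplicativity follows from the additivity of $H_{2l+1}$ under direct sums. If $v$ is independent of $k_i$, the homotopy may be composed with $\rho_{\{i\}}$, and the integral then vanishes for dimensional reasons. For the same reason, only the summand $I=\emptyset$ of $v_\tau^\sharp$ contributes to the variation. \hfill$\square$

\head{Proof of Theorem 2.} Here $d=2j$ with $j$ odd. By Lemma 2, the function $D(k_1,k_2)=\Det w(k_1,k_2,\cdot)$ is smooth, and its winding numbers are, up to sign, the degrees of $w$ on the subtori $k_1=0$ and $k_2=0$. These vanish by \eqref{symH}, because $\vartheta$ reverses the orientation of the subtori and $j-1$ is even. So $\sqrt D$ exists. Each factor of the product in \eqref{thm2} is $\pm1$, and the product, which we denote by $\Pi(w)$, does not depend on the sign of the root.

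\emph{Step 1: reduction to a generator.} By Lemma 2, $\Pi$ is multiplicative, and it is continuous, hence constant, along homotopies of sewing matrices. The same holds for $\Det w$, whose variation vanishes by \eqref{symH}, since $j$ is odd and $\vartheta$ preserves the orientation of $\T^d$. Both are therefore characters of $\CS(\T^d)$.

Both equal $1$ if $w$ is independent of some $k_i$. This follows from Lemma 2, except for $\Pi$ with $i=1,2$, where the four factors are equal in pairs. The map $w\mapsto\nu(\CE_w)$ is also a homomorphism that vanishes on such fields. By (K3), it is enough to show that all three expressions in \eqref{thm2} equal $-1$ when $w$ is the pullback of the generator of $\CS(S^{d,0})=KO_1=\Z_2$. From now on $w$ is such a field. It equals $J$ on the faces $k_i=\pi$.

\emph{Step 2: $\nu(\CE_w)=1$.} The non-trivial TRI class over $S^{d,0}$ has order two, whereas the complex K-group of the sphere is torsion-free. That class is therefore represented by a TRI bundle with a global frame. Its sewing matrix is non-zero in $\CS(S^{d,0})$, so it is equivalent to $w$.

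\emph{Step 3: $\Det w=-1$.} View $S^{d,0}$ as the equator of $S^{d+1,0}$. By (K1), after stabilization $w$ extends to the upper hemisphere. Extend it to the lower one by \eqref{sew}, obtaining a sewing matrix $W$ on $S^{d+1,0}$. By \eqref{symH}, the two hemispheres contribute equally to $\deg W$, so $\Det w=(-1)^{\deg W}$. Changing the extension by an element of $\pi_{d+1}(U)$ changes $\deg W$ by an arbitrary even integer. If $\deg W$ were even, we could make it zero. Then $W$ would be trivial in $\CS(S^{d+1,0})=KO_0$ by (K2), and so would its restriction $w$, which is false.

\emph{Step 4: $\Pi(w)=-1$.} The restriction of $w$ to the sphere $S^{d-1,0}$ given by $k_1=0$ is non-trivial. Otherwise we could deform $w$ to equal $J$ there. It would then be determined by a map from one hemisphere, with the boundary collapsed, to $U$, and it would be trivial since $\pi_d(U)=0$.

As $\CS(S^{d-2,0})=KO_3=0$, we may deform $w$ so that it equals $J$ for $k_1=k_2=0$. Its restriction to $k_1=0$ is then the symmetric double of the element $u\in\pi_{d-1}(U)$ defined by the half $0\le k_2\le\pi$. Doubling is a homomorphism from $\pi_{d-1}(U)=\Z$ to $\CS(S^{d-1,0})=KO_2=\Z_2$. Hence $\deg u$ is odd.

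All four fields $w(a,\cdot)$ are now equal to $J$, so their Pfaffians $\Pf$ are $1$. We may take $\sqrt D=1$ on the lines $k_1=\pi$ and $k_2=\pi$. By Lemma 2, continuation along $k_1=0$ gives $\sqrt{D(0,0)}=(-1)^{\deg u}=-1$. This proves \eqref{thm2}.

\emph{Step 5: optimality.} The sphere $S^{d,0}$ has an equivariant cell structure with skeleta $S^{p,0}$. By equivariant cellular approximation, the collapse map $\T^d\to S^{d,0}$ is equivariantly homotopic to a map that sends $A$ into $S^{d-2,0}$. Pull back by that map the generator of Step 4, which equals $J$ on $S^{d-2,0}$. After a further deformation and smoothing, we obtain a sewing matrix that equals $J$ near $A$ and has $\Det=-1$. \hfill$\square$

\head{Remark.} In high dimensions, a valence bundle $\CE$ need not have a global frame. In that case, replace it by $\bigoplus_I\rho_I^*\CE_I$, where $\CE_I=\CE$ for even $|I|$ and $\CE_I$ is the conduction bundle for odd $|I|$. The reduced class of this bundle is the top component of $\CE$. It has the same strong invariant and is a torsion class, so the bundle has a global frame after adding a trivial summand. Theorem 2 then applies.

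The case $d\equiv3\pmod8$ follows by the argument used for $3d$ in \cite{QHZ,G}. As in Step 2, $w\mapsto\nu(\CE_w)$ maps $\CS(S^{d,0})=\Z$ onto $\Z_2$, so $\nu(\CE_w)\equiv\deg w$. By \eqref{symH}, the two halves of $\T^d$ contribute equally to the degree. Lemma 2 then gives
\[
(-1)^{\nu(\CE_w)}=\Det(w|_{k_1=0})\,\Det(w|_{k_1=\pi}),
\]
and each factor is computed by \eqref{thm2}. This accounts for all the strong $\Z_2$ invariants of insulators with $\theta^2=-I$.

\section{Periodically forced crystals}

Consider a $2d$ TRI crystal forced with period $1$, with a quasi-energy gap at $\epsilon$. Its periodized evolution \cite{RLBL,CDFGT} is a smooth field $V:S^1\times\T^2\to U(N)$ such that
\begin{equation}\label{V}
V(0,k)=I,\qquad\theta V(t,k)\theta^{-1}=V(-t,-k),
\end{equation}
where $\theta$ is a fixed antiunitary map of $\C^N$ with $\theta^2=-I$. The index $K[V]\in\Z_2$ of \cite{CDFGT} is defined as follows. One continues $V|_{0\le t\le1/2}$ by a contraction of $V(\frac12,\cdot)$ through fields obeying $\theta g(k)\theta^{-1}=g(-k)$, and one takes the degree of the resulting loop modulo $2$. It is proved in \cite{CDFGT} that $K$ is well defined, and that
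\begin{equation}\label{static}
K[\ee^{2\pi\ii tP}]=\KM(\operatorname{Ran}P)
\end{equation}
for every TRI family of projectors $P(k)$.

We attach a sewing matrix to $V$ by a truncation in frequency space, a device used in \cite{RLBL} for Chern numbers. In $\CH=L^2(S^1,\C^N)$, let $\Pi_{<r}$ be the projector on the span $\CH_{<r}$ of the Fourier modes $\ee^{2\pi\ii lt}$ with $l<r$. The space $V(\cdot,k)\CH_{<0}$ is spanned by the Floquet modes with quasi-energy below $\epsilon$. For large $M$, put
\begin{equation}
\CE_V(k)=\{\psi\in V(\cdot,k)\CH_{<0}\ :\ \Pi_{<-M}\psi=0\}.
\end{equation}

\head{Proposition 3.} \emph{For large $M$, the spaces $\CE_V(k)$ form a TRI bundle of finite rank over $\T^2$. Any of its sewing matrices $w_V$ satisfies}
\begin{equation}\label{floq}
(-1)^{K[V]}=\exp[\ii\SWZ(w_V)]=\prod_{\rm TRIM}\frac{\sqrt{\det w_V(k)}}{\pf w_V(k)}\,.
\end{equation}

\head{Proof.} The operator $\Pi_{<-M}V:\CH_{<0}\to\CH_{<-M}$ is, up to a shift, a Toeplitz operator with invertible symbol, so it is Fredholm. The Fourier coefficients of $V$ decay rapidly, so $\|\Pi_{<-M}V(I-\Pi_{<0})\|\to0$ as $M\to\infty$, uniformly in $k$. Hence $\Pi_{<-M}V\Pi_{<0}V^{-1}$ is invertible on $\CH_{<-M}$ for large $M$, and our operator is onto. Its kernels form a smooth bundle, which $V$ maps onto $\CE_V$.

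The antiunitary map $\psi(t)\mapsto\theta\psi(-t)$ preserves each Fourier mode. By \eqref{V}, it makes $\CE_V$ a TRI bundle. Like every TRI bundle over $\T^2$, it has vanishing Chern number and so admits a global frame.

Raising $M$ by one adds a trivial TRI summand $\C^N$. It follows that $\KM(\CE_V)$ is independent of $M$, invariant under homotopies of fields obeying \eqref{V}, and additive under direct sums. The index $K$ has the last two properties by its definition. For $V=\ee^{2\pi\ii tP}$ we have $\CE_V=\operatorname{Ran}P\oplus\C^{NM}$, so the two invariants agree on such fields by \eqref{static}.

Finally, we use Atiyah's periodicity theorem \cite{At}, with quaternionic coefficients. It states that $P\mapsto\ee^{2\pi\ii tP}$ induces an isomorphism from the K-group of TRI bundles onto the group of stable homotopy classes of fields obeying \eqref{V}. Thus $K[V]=\KM(\CE_V)$ for all $V$, and \eqref{floq} follows from Theorem 1 and Proposition 2(a). \hfill$\square$

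\section{Conclusions}

The identity between the Kane-Mele invariant and the WZ amplitude of the sewing matrix depends neither on the dimension nor on the presence of fixed points. Both sides count the places where a generic family of Kramers pairs degenerates, and the CS amplitude counts the same in odd dimensions. Localization at the TRIM is special to low dimensions. On the tori $\T^{8p+2}$, what remains of it is the product \eqref{thm2} over four subtori of codimension two, and the dimension of the data entering that product cannot be lowered. Forced crystals fit into the static picture through the bundle $\CE_V$.

We have established the finer normalization of Theorem 2 only on tori. On a general manifold it would have to involve a spin structure and the $\widehat A$-class, and we have not treated that case.

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

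We prove here the assertions about Kramers systems that were used in Secs.\,2 and 4, and we give the example announced in Sec.\,2.

\head{Generic systems.} Over $F$, a Kramers system is a family of quaternionic-linear maps $\mathbb H^m\to\mathbb H^{n/2}$. The non-injective maps have real codimension $4(n/2-m+1)\ge2j+2>d$. So there is a system that is independent over $F$. Extend it to $X$ and symmetrize. It remains independent near $F$.

Away from $F$, Kramers systems are the sections of a bundle over the manifold $(X\setminus F)/\vartheta$, and Thom's transversality theorem makes ours generic. The stratum of corank $r$ has real codimension $2r(n-2m+r)$. If $2m=n-j$, this exceeds $d$ for all $r\ge1$. If $2m=n-j+1$, it equals $2j$ for $r=1$ and exceeds $d$ for $r\geq2$. This gives the description of $C$ in Sec.\,2.

For $d=2j$, the same argument applies to $[0,1]\times X$, relative to two generic systems on its ends. The quotient of the dependence locus by $\vartheta$ is a compact 1-manifold, which has an even number of boundary points. So \eqref{KM} is the same for the two systems.

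\head{The last assertion of Theorem 1.} An everywhere independent Kramers system $s$ can be orthonormalized by passing to $s(s^*s)^{-1/2}$, which is again a Kramers system. We must show that an independent system exists if $X$ is connected and $\KM=0$. The converse is clear.

If $j$ is even or $\vartheta$ is the identity, then $C$ is empty. Otherwise $\vartheta$ preserves the orientation and $F$ has codimension at least $2$. The complement $X_0$ of a small tubular neighborhood of $F$ is then connected, and $Q=X_0/\vartheta$ is oriented.

Independent systems over $X_0$ are the sections of a bundle over $Q$ whose fiber is homotopy equivalent to $U(n)/U(j-1)$. That space is $(2j-2)$-connected and has $\pi_{2j-1}=\Z$. Complex conjugation acts on this group by $(-1)^j=-1$. The coefficients thus form the non-trivial local system $\widetilde\Z$ defined by the double cover $X_0\to Q$. The only obstruction to extending our system from $\partial Q$ lies in
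\begin{equation}
H^{2j}(Q,\partial Q;\widetilde\Z)\cong H_0(Q;\widetilde\Z)=\Z_2 .
\end{equation}
It is represented by the points of $C/\vartheta$, each with multiplicity $\pm1$, so it equals $\KM$.

\head{An example without fixed points.} Let $j$ be odd and $X=U(1)\times U(1)\times\C P^{j-1}$. Write its points as $(z,\zeta,P)$, where $P$ is a projector of rank one in $\C^j$. The involution $\vartheta(z,\zeta,P)=(-z,\zeta,P^T)$ is free and preserves the orientation. The field
\begin{equation}
w=z\,\operatorname{diag}(g,1),\qquad g=I+(\zeta-1)P,
\end{equation}
is a sewing matrix of size $j+1$, so $m=1$. Let $e_1$ be the first basis vector of $\C^j$, and take $s_1=(e_1,\ii(2+z))$. Then $s_2=\theta s_1=-z\,(g^Te_1,-\ii(2-\bar z))$. These two sections are dependent exactly when
\begin{equation}
g^Te_1=\kappa(z)\,e_1,\qquad\kappa(z)=-\frac{2-\bar z}{2+z}\,.
\end{equation}
This forces $|\kappa(z)|=1$, hence $z=\pm\ii$ and $\kappa(z)=-1$. It then forces $\zeta=-1$ and $P=e_1e_1^*$. At these two points, $|\kappa|$ has a non-zero derivative and $(\zeta,P)\mapsto g^Te_1$ is a local diffeomorphism onto the unit sphere of $\C^j$. The system is therefore generic, $C$ consists of a single pair of points, and $\exp[\ii\SWZ(w)]=-1$.

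\end{document}
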